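\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{prob}[thm]{Problem}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\dom}{dom}

\title[Weak Selections and Orderability]{Weak Selections, Finite Sets and Orderability of Metrizable Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A weak selection on a space chooses a point from each set with one or two elements. A space is weakly orderable if it carries a linear order with open rays. We answer a question of V. Gutev and T. Nogura by constructing, in ZFC, a space with a continuous weak selection and no continuous selection for three-point sets. More generally, for each prime $p$ there is a space with a continuous selection for sets of fewer than $p$ points and none for sets of $p$ points. These spaces can be taken completely metrizable and of weight $\aleph_1$, so the weak orderability problem of J. van Mill and E. Wattel has a negative answer for normal spaces. We also construct a separable Lindel\"of space that has a continuous selection for all compact sets and is not weakly orderable.
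\end{abstract}

\maketitle

\section{Introduction}

A \emph{selection} on a family of nonempty subsets of a space $X$ is a function $\sigma$ such that $\sigma(S)\in S$ for each member $S$ of the family. We consider three families, all with the Vietoris topology: the family $\K(X)$ of nonempty compact sets, the family $\F_n(X)$ of nonempty sets with at most $n$ points, and the family $[X]^n$ of sets with exactly $n$ points. Selections on $\F_2(X)$ are called \emph{weak}. The subject goes back to E. Michael \cite{Mi}, and \cite{GN3} is a survey of it.

\medskip

The basic source of continuous selections is order. A linear order on $X$ is \emph{compatible} if all the rays $(\leftarrow,x)$ and $(x,\rightarrow)$ are open, and $X$ is \emph{weakly orderable} if it has such an order. In that case $K\mapsto\min K$ is a continuous selection on $\K(X)$. Conversely, a space with a continuous weak selection is weakly orderable if it is connected \cite{Mi}, compact \cite{vMW} or second countable \cite{Gu1}. J. van Mill and E. Wattel \cite{vMW} asked whether this holds for all spaces. M. Hru\v{s}\'ak and I. Mart\'inez-Ruiz \cite{HM} found a counterexample. It is a Mr\'owka--Isbell space and it is not normal, which left the following case open (see \cite{GN3}).

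\begin{ques}\label{Q:normal}
Is every normal space with a continuous weak selection weakly orderable?
\end{ques}

One can also ask for much less than an order. The next question is due to V. Gutev and T. Nogura \cite{GN1,GN2}.

\begin{ques}\label{Q:finite}
If $X$ has a continuous weak selection, must there be a continuous selection on $\F_n(X)$ for every $n$? Must there be one on $\F_3(X)$?
\end{ques}

For separable spaces the answer is positive \cite{HM}, so the counterexample just mentioned does not decide this question. For general spaces, V. Gutev \cite{Gu2} showed that one can always pass from $\F_{2n+1}(X)$ to $\F_{2n+2}(X)$ when $n\geq1$. The strongest results known to us are the following.

\begin{thm}\label{known}
Let $X$ be a Hausdorff space with a continuous selection on $\F_n(X)$, where $n\geq 2$.
\begin{enumerate}
\item \textup{(Gutev \cite{Gu2})} If $[X]^{n+1}$ has a continuous selection, then so does $\F_{n+1}(X)$.
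\item \textup{(Cruz Chapital \cite{CC})} If $n\leq m\leq 2n$ and $m$ is not prime, then $[X]^m$ has a continuous selection.
\end{enumerate}
\end{thm}

We show that both questions have negative answers. Our use of a Luzin gap was suggested by the work of M. Hru\v{s}\'ak, C. Mart\'inez-Ranero and U. A. Ramos-Garc\'ia \cite{HMR} on hereditary interval algebras, which builds on \cite{NPT}. To prove that a certain quotient of a split interval is not orderable, they extract from a hypothetical order a choice of side for each isolated point. Each split point tolerates only finitely many unfavourable choices. A Luzin gap, or Baire category, then shows that no choice suits all split points at once. We attach cyclic groups to the isolated points, so that the choice is obstructed in the same way while a continuous weak selection survives. This is done first in spaces of the following kind.

\begin{defn}
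A Hausdorff space is \emph{shallow} if it is first countable and its non-isolated points form a discrete subspace.
\end{defn}

Our results, all in ZFC, are these.

\begin{thm}\label{main1}
For every prime $p$ there is a completely metrizable space $M$ of weight $\aleph_1$ with a continuous selection on $\F_{p-1}(M)$ and no continuous selection on $[M]^p$.
\end{thm}

The case $p=3$ answers Question \ref{Q:finite}. It also answers Question \ref{Q:normal}, since $M$ cannot be weakly orderable. By \cite{Gu1}, the weight cannot be lowered when $p\geq3$. Together with Theorem \ref{known}, this determines exactly when selections pass to the next size.

\begin{cor}\label{primes}
For $n\geq1$, the following are equivalent.
\begin{enumerate}
\item Every Hausdorff space $X$ with a continuous selection on $\F_n(X)$ has one on $\F_{n+1}(X)$.
\item The number $n+1$ is not prime.
\end{enumerate}
\end{cor}

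Question \ref{Q:normal} has a negative answer even when selections exist for all compact sets.

\begin{thm}\label{main2}
There is a separable, first countable, zero-dimensional Lindel\"of space $Y$ that has a continuous selection on $\K(Y)$ and is not weakly orderable.
\end{thm}

\begin{thm}\label{main3}
There is a completely metrizable space $M$ that has a continuous selection on $\K(M)$ and is not weakly orderable.
\end{thm}

The shallow examples themselves are not metrizable. To obtain metrizable ones we join each non-isolated point to its neighbours by copies of a space of Erd\H{o}s \cite{Er}. These copies are totally disconnected, which preserves the selections. They have no small clopen neighbourhoods at the point of attachment, which preserves the obstruction.

\medskip

Section 2 contains a shallow version of Theorem \ref{main1}, and Section 3 contains the proof of Theorem \ref{main2}. In Section 4 we pass from shallow spaces to metrizable ones and deduce Theorems \ref{main1} and \ref{main3}. Section 5 lists some remaining problems.

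\medskip

All spaces are Hausdorff. For open sets $V_1,\dots,V_k$, the basic Vietoris set $\langle V_1,\dots,V_k\rangle$ consists of the sets that are contained in $\bigcup_i V_i$ and meet every $V_i$. For a finite sequence $s$, we write $[s]$ for the set of infinite sequences extending $s$. If $\prec$ is a compatible order and $x\prec y$, then there are open sets $U\ni x$ and $V\ni y$ with $U\prec V$. Indeed, take the two rays at a point between $x$ and $y$ if there is one, and $(\leftarrow,y)$ and $(x,\rightarrow)$ otherwise.

\section{Selections for sets of prime size.}

Fix a prime $p$. This section proves the following.

\begin{prop}\label{shallowp}
There is a shallow space $X_p$ of cardinality $\aleph_1$ with a continuous selection on $\F_{p-1}(X_p)$ and no continuous selection on $[X_p]^p$.
\end{prop}

The space is a $p$-fold cover of a version of Heath's V-space \cite{He}. Primality enters as it does in Mostowski's study of choice for finite sets \cite{Mo}. Fix $Z\subseteq2^\omega$ of cardinality $\aleph_1$, and let $<$ be the lexicographic order of $2^\omega$.

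\begin{defn}
The points of $X_p$ are the functions $f\colon F\to\zz_p$ such that $F\subseteq Z$ has one or two elements and
$$f(y)=f(x)+1\quad\text{whenever } x,y\in F \text{ and } x<y.$$
Functions with a two-point domain are isolated. If $\dom f=\{x\}$, then the basic neighbourhoods of $f$ are the sets
$$U_n(f)=\{\,g\in X_p\colon f\subseteq g,\ \dom g\subseteq[x\restriction n]\,\}\qquad(n\in\omega).$$
\end{defn}

Two different functions with domain $\{x\}$ have no common extension. Functions with domains $\{x\}\neq\{y\}$ have disjoint $n$-th neighbourhoods once $x\restriction n\neq y\restriction n$. Also $\bigcap_nU_n(f)=\{f\}$. Hence $X_p$ is Hausdorff, and it is clearly shallow and of cardinality $\aleph_1$.

For each possible domain $F$, let $O_F$ be the set of points of $X_p$ with domain $F$. It has exactly $p$ elements, and any two of them differ by a constant.

\begin{lem}\label{nosel}
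There is no continuous selection on $[X_p]^p$.
\end{lem}

\begin{proof}
Suppose that $\sigma$ is one, and put $f_F=\sigma(O_F)$. For $x\in Z$ let $i_x=f_{\{x\}}(x)$. If $y\in Z\cap[x\restriction n]$, then
$$O_{\{x,y\}}\in\langle U_n(f)\colon f\in O_{\{x\}}\rangle,$$
and these Vietoris sets form a local base at $O_{\{x\}}$. By continuity there is $n_x$ such that
$$f_{\{x,y\}}(x)=i_x\quad\text{for all } y\in Z\cap[x\restriction n_x].$$
Since $Z$ is uncountable, there are $x<y$ in $Z$ with $i_x=i_y$, $n_x=n_y$ and $x\restriction n_x=y\restriction n_y$. Then $f_{\{x,y\}}(x)=f_{\{x,y\}}(y)$, contrary to the definition of $X_p$.
\end{proof}

This is the Luzin gap argument of \cite[Section 4]{HMR}, with neighbourhood filters in place of cofinite filters. The sets $a_x=\{\{x,y\}\colon y>x\}$ and $b_x=\{\{x,y\}\colon y<x\}$ are disjoint, while $a_x\cap b_y\neq\emptyset$ for $x<y$. A selection would separate the tails of uncountably many of these pairs.

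\medskip

Although no point of $O_F$ can be chosen continuously, points with overlapping domains can be compared. Define $D\colon X_p\times X_p\to\zz_p\cup\{*\}$ by
$$D(f,g)=\begin{cases} g(x)-f(x)&\text{if } x\in\dom f\cap\dom g,\\ *&\text{if }\dom f\cap\dom g=\emptyset.\end{cases}$$
If the domains share two points, then they are equal and $g-f$ is constant. So $D$ is well defined.

\begin{lem}\label{difference}
The function $D$ is locally constant. Moreover, there is a continuous $\pi\colon X_p\to2^\omega$ such that $\pi(f)=\pi(g)$ if and only if $\dom f=\dom g$.
\end{lem}

\begin{proof}
Each point $f$ has a neighbourhood consisting of extensions of $f$. Hence $D$ is constant near $(f,g)$ if the domains of $f$ and $g$ meet. If they are disjoint, enclose them in disjoint open subsets of $2^\omega$. Points near $f$ and near $g$ have their domains in these respective sets, so $D=*$ near $(f,g)$.

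For $\pi$, compose the continuous map $f\mapsto(\min\dom f,\max\dom f)$ with a homeomorphism of $2^\omega\times2^\omega$ onto $2^\omega$.
\end{proof}

The next lemma completes the proof of Proposition \ref{shallowp}.

\begin{lem}
There is a continuous selection on $\F_{p-1}(X_p)$.
\end{lem}

\begin{proof}
As $p$ is prime, $\zz_p$ acts freely by translation on its nonempty proper subsets. Making one choice in each orbit, we obtain a function $c$ on these subsets such that
$$c(A)\in A\quad\text{and}\quad c(A+k)=c(A)+k\quad(k\in\zz_p).$$

Let $S\in\F_{p-1}(X_p)$. Take $f\in S$ with $\pi(f)$ least, and put
$$A(S,f)=\{D(f,g)\colon g\in S\}\setminus\{*\}.$$
This set contains $0$ and has fewer than $p$ elements. So we may form the nonempty set
$$S^*=\{\,g\in S\colon D(f,g)=c(A(S,f))\,\}.$$
It does not depend on $f$. Indeed, any other admissible choice is $f+k$ for some $k\in\zz_p$. Passing to $f+k$ subtracts $k$ from each value $D(f,g)\neq*$, and therefore also from $c(A(S,f))$.

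Two members of $S^*$ with the same domain agree at a point of $\dom f$, so they are equal. Thus $\pi$ is one-to-one on $S^*$. Let $\sigma(S)$ be the member of $S^*$ on which $\pi$ is least.

To check continuity at $S$, take pairwise disjoint open neighbourhoods $V_g$ of the points $g\in S$. By Lemma \ref{difference}, if they are small enough then, for all $f,g\in S$,
\begin{itemize}
\item $D$ is constant on $V_f\times V_g$;
\item $\pi[V_f]<\pi[V_g]$ whenever $\pi(f)<\pi(g)$.
\end{itemize}
Let $R\in\F_{p-1}(X_p)$ belong to $\langle V_g\colon g\in S\rangle$, and take $f'\in R$ with $\pi(f')$ least. By the second condition, $f'\in V_f$ for some $f\in S$ with $\pi(f)$ least. By the first, $A(R,f')=A(S,f)$ and
$$R^*=R\cap\bigcup\{V_g\colon g\in S^*\}.$$
Since $\pi$ is one-to-one on $S^*$, the second condition gives $\sigma(R)\in V_{\sigma(S)}$. The set $V_{\sigma(S)}$ can be taken arbitrarily small, so $\sigma$ is continuous at $S$.
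\end{proof}

\section{Selections for compact sets.}

We now prove Theorem \ref{main2}. Here the obstruction is Baire category, as in the bound by $\mathrm{non}(\mathcal M)$ in \cite[Section 4]{HMR}. The Lindel\"of property comes from a Bernstein set, as in \cite{Mi2}.

\medskip

Let $B\subseteq\zz_3^\omega$ be a Bernstein set, so that both $B$ and $W=\zz_3^\omega\setminus B$ meet every uncountable closed set. Then $W$ meets every dense $G_\delta$ set, and so it is not meager.

\begin{defn}
The space $Y$ has three kinds of points.
\begin{itemize}
\item The pairs $(s,k)\in\zz_3^{<\omega}\times\zz_3$. These are isolated.
\item Two points $x^0,x^1$ for each $x\in W$, with basic neighbourhoods
$$U_n(x^i)=\{x^i\}\cup\{\,(x\restriction m,\ x(m)+i)\colon m\geq n\,\}.$$
\item The points $b\in B$, with basic neighbourhoods $C_{b\restriction n}$.
\end{itemize}
Here $C_s=\{y\in Y\colon s\subseteq\rho(y)\}$, where $\rho(s,k)=s$, $\rho(x^i)=x$ and $\rho(b)=b$. We write $\Psi$ for the subspace $Y\setminus B$.
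\end{defn}

\begin{lem}\label{lindelof}
The space $Y$ is Hausdorff, zero-dimensional, separable, first countable and Lindel\"of. The space $\Psi$ is shallow.
\end{lem}

\begin{proof}
For $n\geq|s|$, the $n$-th basic neighbourhood of a non-isolated point is contained in $C_s$ or disjoint from it. So each $C_s$ is clopen. The set $U_n(x^i)$ misses $U_0(x^{1-i})$, and it misses $C_s$ whenever $s\not\subseteq x$. So it is clopen too. The basic neighbourhoods of any point intersect in that point alone. Thus $Y$ is a zero-dimensional $T_1$ space, and hence Hausdorff. It is first countable, and its countably many isolated points are dense. It is now clear that $\Psi$ is shallow.

Given an open cover of $Y$, consider the countably many $s$ for which $C_s$ lies in a member of the cover. The corresponding sets $[s]$ cover $B$. The complement of their union is closed and misses $B$, so it is countable. Hence these sets $C_s$ cover all but countably many points of $Y$, and there is a countable subcover.
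\end{proof}

\begin{lem}\label{noorder}
The space $\Psi$ is not weakly orderable. Hence neither is $Y$.
\end{lem}

\begin{proof}
Suppose that $\prec$ is a compatible order on $\Psi$. For each $x\in W$ there is $n$ such that $U_n(x^0)\prec U_n(x^1)$ or $U_n(x^1)\prec U_n(x^0)$. Since $W$ is not meager, after possibly reversing $\prec$ we can find $n$ and $s$ such that
$$W'=\{\,x\in W\colon U_n(x^0)\prec U_n(x^1)\,\}$$
is dense in $[s]$. We may assume that $|s|\geq n$. For each $k\in\zz_3$, some $x\in W'$ extends $s^\frown k$. Then $(s,k)\in U_n(x^0)$ and $(s,k+1)\in U_n(x^1)$. Therefore
$$(s,0)\prec(s,1)\prec(s,2)\prec(s,0),$$
which is impossible.
\end{proof}

\begin{lem}\label{compactsel}
There is a continuous selection on $\K(Y)$.
\end{lem}

\begin{proof}
Each $C_s$ is partitioned into six clopen \emph{pieces}. For $k\in\zz_3$, the piece $\{(s,k)\}$ gets the label $p_k$ and the piece $C_{s^\frown k}$ gets the label $c_k$. Any two of the three lists
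$$(p_k,\ c_k,\ p_{k+1})\qquad(k\in\zz_3)$$
have just one label in common. So there is a choice function $\gamma$ on the nonempty sets of labels which, on each subset of one of these lists, picks the label that comes first in that list.

Given $K\in\K(Y)$, we descend the tree from the empty sequence. At a node $s$ with $K\cap C_s\neq\emptyset$, apply $\gamma$ to the labels of the pieces of $C_s$ that meet $K$. If the result is $p_k$, stop and put $\sigma(K)=(s,k)$. If it is $c_k$, move to $s^\frown k$.

If the descent never stops, it follows a branch $x$. By compactness, $K$ meets $\bigcap_nC_{x\restriction n}=\rho^{-1}(x)$. If $x\in B$, put $\sigma(K)=x$. If $x\in W$, put $\sigma(K)=x^i$ for the least $i$ such that $x^i\in K$.

We check continuity at $K$. Let $\mathcal N_n$ be the family of compact sets that meet exactly the same pieces as $K$ at all nodes of length less than $n$. This is a neighbourhood of $K$, and the descents of its members agree with that of $K$ at those nodes.

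\medskip
\textbf{Case 1:} $\sigma(K)=(s,k)$. Then $\sigma$ is constant on $\mathcal N_{|s|+1}$.

\medskip
\textbf{Case 2:} $\sigma(K)=b\in B$. Then $\sigma$ maps $\mathcal N_n$ into $C_{b\restriction n}$ for every $n$.

\medskip
\textbf{Case 3:} $\sigma(K)=x^i$ with $x\in W$. Put $G_n=\bigcup\{U_n(x^j)\colon x^j\in K\}$, so that $G_n=G_0\cap C_{x\restriction n}$. The compact set $K\setminus G_0$ misses $\rho^{-1}(x)$. Hence $K\cap C_{x\restriction n}\subseteq G_n$ for all large $n$. For such an $n$, the sets $R\in\mathcal N_n$ with
$$R\cap C_{x\restriction n}\subseteq G_n\quad\text{and}\quad R\cap U_n(x^i)\neq\emptyset$$
form a neighbourhood of $K$. We show that each of them satisfies $\sigma(R)\in U_n(x^i)$.

The descent of $R$ reaches $x\restriction n$, so $\sigma(R)\in G_n$. If $i=1$, then $G_n=U_n(x^1)$ and we are done.

Let $i=0$. At each node $x\restriction m$ with $m\geq n$, the pieces that meet $R$ have labels in the list $(p_{x(m)},c_{x(m)},p_{x(m)+1})$. Suppose first that $(x\restriction m,x(m))\in R$ for some $m\geq n$, and take the least such $m$. At the nodes $x\restriction l$ with $n\leq l<m$, the first label of the list is absent and the second is present. So the descent reaches $x\restriction m$ and stops at $(x\restriction m,x(m))\in U_n(x^0)$. If there is no such $m$, then $x^0\in R$. The first label is then always absent and the second always present, so $\sigma(R)=x^0$.
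\end{proof}

Lemmas \ref{lindelof}, \ref{noorder} and \ref{compactsel} together prove Theorem \ref{main2}.

\section{Metrizable examples.}

The remaining results will follow from a general transfer theorem.

\begin{thm}\label{transfer}
For every infinite shallow space $X$ there is a completely metrizable space $M$ of weight $|X|$ such that the following hold for every $n$.
\begin{enumerate}
\item If $\F_n(X)$ has a continuous selection, then so does $\F_n(M)$. If $\K(X)$ has one, then so does $\K(M)$.
\item If $[M]^n$ has a continuous selection, then so does $[X]^n$.
\item If $M$ is weakly orderable, then so is $X$.
\end{enumerate}
\end{thm}

The building block is the closed subset
$$E=\{\,e\in\ell^1\colon \|e\|\leq2\text{ and } e(n)\in\{0,1/n\}\text{ for all } n\geq1\,\}$$
of $\ell^1$. Put $T=\{e\in E\colon\|e\|\geq1\}$. The following is a standard form of Erd\H{o}s's argument \cite{Er}.

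\begin{lem}\label{erdos}
Every clopen subset of $E$ that contains $T$ also contains $0$.
\end{lem}

\begin{proof}
Otherwise there is a clopen set $C\ni0$ all of whose elements have norm less than $1$. Order $C$ coordinatewise. The pointwise supremum of a nonempty chain in $C$ has norm at most $1$ and lies in the norm closure of the chain, so it belongs to $C$. By Zorn's lemma, $C$ has a maximal element $e$. The harmonic series diverges, so $e(n)=0$ for infinitely many $n$. As $C$ is open, changing $e(n)$ to $1/n$ for a large such $n$ gives a larger element of $C$, a contradiction.
\end{proof}

Let $L$ be the set of non-isolated points of $X$. For $a\in L$, fix a decreasing open local base $U_n(a)$ $(n\geq1)$ with $U_1(a)\cap L=\{a\}$. Let
$$J=\{\,(a,v)\colon a\in L,\ v\in U_1(a)\setminus\{a\}\,\}.$$
For $(a,v)\in J$, let $d(a,v)$ be the largest $n$ with $v\in U_n(a)$.

We work in the $\ell^1$-sum of the Banach space $\ell^1(X)$ and of one copy of $\ell^1$ for each member of $J$. Write $\delta_x$ for the unit vectors of $\ell^1(X)$, and $e^{a,v}$ for the vector $e$ placed in the copy indexed by $(a,v)$. Put $h(e)=\min\{\|e\|,1\}$. For $(a,v)\in J$ and $e\in E$, let
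$$\varphi_{a,v}(e)=(1-h(e))\,\delta_v+h(e)\,\delta_a+\frac{e^{a,v}}{d(a,v)}.$$
The map $\varphi_{a,v}$ is bi-Lipschitz, so $E_{a,v}=\varphi_{a,v}[E]$ is a closed copy of $E$. Put $T_{a,v}=\varphi_{a,v}[T]$. Then $\varphi_{a,v}(0)=\delta_v$, while
\begin{equation}\label{top}
\|z-\delta_a\|\leq 2/d(a,v)\quad\text{for all } z\in T_{a,v}.
\end{equation}

\begin{defn}
Let
$$M=\{\delta_x\colon x\in X\}\cup\bigcup\{E_{a,v}\colon(a,v)\in J\},$$
with the norm metric. Define $r\colon M\to X$ by $r(\delta_x)=x$, and $r(z)=v$ for $z\in E_{a,v}$. Write $M_x=r^{-1}(x)$.
\end{defn}

The set $E_{a,v}\setminus\{\delta_v\}$ consists of the points of $M$ whose $(a,v)$-component is nonzero. These sets are open in $M$ and pairwise disjoint, and $r$ is well defined. Note that $M_a=\{\delta_a\}$ for $a\in L$.

\begin{lem}\label{complete}
The space $M$ is complete and has weight $|X|$, and $r$ is continuous.
\end{lem}

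\begin{proof}
The set $\Delta=\{\delta_x\colon x\in X\}$ is closed and discrete, and $M$ is a union of $|X|$ separable sets. So $M$ has weight $|X|$.

We show that $M$ is closed. Suppose that $z_k\in M$ and $z_k\to z$. If infinitely many $z_k$ lie in $\Delta$, or in a single $E_{a,v}$, then $z\in M$. Otherwise we may assume that $z_k=\varphi_{a_k,v_k}(e_k)$, where the pairs $(a_k,v_k)$ are distinct. Then all components of $z$ indexed by $J$ vanish, so $z$ is the limit of
$$u_k=(1-h(e_k))\,\delta_{v_k}+h(e_k)\,\delta_{a_k}.$$
Since $(u_k)$ converges in $\ell^1(X)$, we have $u_k(x_k)\to0$ for any sequence of distinct points $x_k$. Passing to a subsequence, there are two possibilities. If the $v_k$ are distinct, then $h(e_k)\to1$ and $z=\lim\delta_{a_k}\in\Delta$. If $v_k=v$ for all $k$, then the $a_k$ are distinct, so $h(e_k)\to0$ and $z=\delta_v$.

For isolated $v\in X$, the set $M_v$ is open. Indeed, it is the union of the sets $E_{a,v}\setminus\{\delta_v\}$ and of the set of points of $M$ with positive $\delta_v$-coordinate.

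It remains to check that $r$ is continuous at $\delta_a$ for $a\in L$. Let $z\in M$ and $0<\|z-\delta_a\|<1/(2n)$. The $\delta_a$-coordinate of $z$ exceeds $1/2$, so $z=\varphi_{a,v}(e)$ for some $v$ and some $e$ with $\|e\|>1/2$. Since $\|e\|/d(a,v)<1/(2n)$, we get $d(a,v)>n$. Hence $r(z)\in U_n(a)$.
\end{proof}

\begin{lem}\label{fibres}
Each $M_x$ is weakly orderable.
\end{lem}

\begin{proof}
Only the case of an isolated point $x=v$ needs proof. Order $L$ linearly in any way, and order $E$ lexicographically. The latter order is compatible because each coordinate is locally constant on $E$. For $e\neq0$, let $m(e)$ be the least $n$ with $e(n)\neq0$. Order the points $\varphi_{a,v}(e)$ with $e\neq 0$ by the lexicographic order of the triples $(m(e),a,e)$, and make $\delta_v$ the largest point.

The points with given values of $m(e)$ and $a$ form an open, order-convex set on which the order is compatible. So each ray is a neighbourhood of all its points other than $\delta_v$. Finally,
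$$\|\varphi_{a,v}(e)-\delta_v\|\geq h(e)\geq1/m(e).$$
So for any $z\in M_v\setminus\{\delta_v\}$, all points of $M_v$ close enough to $\delta_v$ lie above $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
(1) Let $\sigma$ be a continuous selection on $\F_n(X)$ or on $\K(X)$. For $K$ in the corresponding family of subsets of $M$, put
$$\theta(K)=\sigma(r[K]),\qquad \tau(K)=\min\bigl(K\cap M_{\theta(K)}\bigr),$$
where the minimum refers to the order from Lemma \ref{fibres}. Then $\theta$ is continuous and $\tau$ is a selection. We check that $\tau$ is continuous at $K$.

\medskip
\textbf{Case 1:} $\theta(K)=v$ is isolated. Then $\theta$ is constant near $K$. As $M_v$ is clopen, the map $R\mapsto R\cap M_v$ is continuous near $K$. The minimum is continuous on $\K(M_v)$, so $\tau$ is continuous at $K$.

\medskip
\textbf{Case 2:} $\theta(K)=a\in L$. Then $\tau(K)=\delta_a$. Let $G$ be an open neighbourhood of $\delta_a$. The compact set $r[K\setminus G]$ does not contain $a$, so there are disjoint open sets $V\ni a$ and $V'\supseteq r[K\setminus G]$ in $X$. Every $R$ close enough to $K$ satisfies $R\subseteq G\cup r^{-1}[V']$ and $\theta(R)\in V$. For such $R$ we have $r(\tau(R))\notin V'$, and hence $\tau(R)\in G$.

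\medskip

(2) A selection on the $n$-point subsets of a Hausdorff space assigns to each one-to-one $n$-tuple the index of the selected entry. The selection is continuous exactly when this index is locally constant.

Let $\iota$ be the index function of a continuous selection on $[M]^n$. Restricting the selection to subsets of $\{\delta_x\colon x\in X\}$ gives a selection on $[X]^n$. To see that it is continuous, fix distinct $x_1,\dots,x_n\in X$. Choose $N$ so large that
\begin{itemize}
\item the closed balls of radius $2/N$ about the points $\delta_{x_i}$ are disjoint, and $\iota$ has a constant value $j$ on their product;
\item the sets $V_i$ are disjoint, where $V_i=U_N(x_i)$ if $x_i\in L$ and $V_i=\{x_i\}$ otherwise.
\end{itemize}
Let $v_i\in V_i$ for each $i$. We must show that $\iota(\delta_{v_1},\dots,\delta_{v_n})=j$.

If $v_i\neq x_i$, put $E_i=E_{x_i,v_i}$ and $T_i=T_{x_i,v_i}$. Otherwise put $E_i=T_i=\{\delta_{x_i}\}$. The sets $E_i\subseteq M_{v_i}$ are disjoint, so $\iota$ is defined and locally constant on $\prod_iE_i$. We prove by induction on $k\leq n$ that $\iota=j$ on
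$$\{\delta_{v_1}\}\times\dots\times\{\delta_{v_k}\}\times T_{k+1}\times\dots\times T_n.$$
For $k=0$ this follows from \eqref{top}. Suppose that it holds for $k-1$, and fix $t_i\in T_i$ for $i>k$. The set
$$\{\,z\in E_k\colon\iota(\delta_{v_1},\dots,\delta_{v_{k-1}},z,t_{k+1},\dots,t_n)=j\,\}$$
is clopen in $E_k$ and contains $T_k$. It therefore contains $\delta_{v_k}$, by Lemma \ref{erdos} if $v_k\neq x_k$ and trivially otherwise. This completes the induction, and the case $k=n$ is what we need.

\medskip

(3) Let $\prec$ be a compatible order on $M$, and pull it back to $X$ along $x\mapsto\delta_x$. Let $x\in X$, and let $H$ be one of the two open rays of $M$ determined by $\delta_x$. We show that $\{y\in X\colon\delta_y\in H\}$ is open.

Suppose that $a\in L$ and $\delta_a\in H$, so that $a\neq x$. By \eqref{top}, there is $N$ such that $x\notin U_N(a)$ and $T_{a,v}\subseteq H$ for all $v\in U_N(a)\setminus\{a\}$. For such $v$ we have $\delta_x\notin E_{a,v}$, so $H\cap E_{a,v}$ is clopen in $E_{a,v}$. Lemma \ref{erdos} gives $\delta_v\in H$. Thus the order on $X$ is compatible.
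\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main3}]
For Theorem \ref{main1}, apply parts (1) and (2) of Theorem \ref{transfer} to the space $X_p$ of Proposition \ref{shallowp}.

For Theorem \ref{main3}, use the shallow space $\Psi$. It is not weakly orderable by Lemma \ref{noorder}, and the selection of Lemma \ref{compactsel} restricts to $\K(\Psi)$. Now apply parts (1) and (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{primes}]
If $n+1$ is prime, Theorem \ref{main1} gives a counterexample to (1). If $n+1$ is not prime, then $n\geq3$. Apply Theorem \ref{known}(2) with $m=n+1$, and then Theorem \ref{known}(1).
\end{proof}

\section{Open Problems}

The proof of Lemma \ref{compactsel} needs compactness to find a point of $K$ at the end of an infinite descent. So it says nothing about selections for closed sets.

\begin{prob}
Is a space with a continuous selection for all nonempty closed sets weakly orderable?
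\end{prob}

By Lemma \ref{erdos}, our metrizable examples are not zero-dimensional. Our Lindel\"of example has continuous selections for finite sets of every size. This leaves two further cases.

\begin{prob}
Is every metrizable space with a base of clopen sets and a continuous weak selection weakly orderable?
\end{prob}

\begin{prob}
Does every regular Lindel\"of space $X$ with a continuous weak selection have a continuous selection on $\F_3(X)$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{CC} Cruz Chapital, J. A. \emph{Continuous selections, prime numbers and a covering type property}. arXiv preprint.

\bibitem{Er} Erd\H{o}s, P. \emph{The dimension of the rational points in Hilbert space}. Ann. of Math. 41 (1940), 734--736.

\bibitem{Gu1} Gutev, V. \emph{Weak orderability of second countable spaces}. Fund. Math. 196 (2007), 275--287.

\bibitem{Gu2} Gutev, V. \emph{Selections and hyperspaces of finite sets}. Topology Appl. 157 (2010), 83--89.

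\bibitem{GN1} Gutev, V.; Nogura, T. \emph{Some problems on selections for hyperspace topologies}. Appl. Gen. Topol. 5 (2004), 71--78.

\bibitem{GN2} Gutev, V.; Nogura, T. \emph{Selection problems for hyperspaces}. Open Problems in Topology II, 161--170, Elsevier, Amsterdam, 2007.

\bibitem{GN3} Gutev, V.; Nogura, T. \emph{Weak orderability of topological spaces}. Topology Appl. 157 (2010), 1249--1274.

\bibitem{He} Heath, R. W. \emph{Screenability, pointwise paracompactness, and metrization of Moore spaces}. Canad. J. Math. 16 (1964), 763--770.

\bibitem{HMR} Hru\v{s}\'ak, M.; Mart\'inez-Ranero, C. A.; Ramos-Garc\'ia, U. A. \emph{Hereditary interval algebras and cardinal characteristics of the continuum}. arXiv preprint, 2019.

\bibitem{HM} Hru\v{s}\'ak, M.; Mart\'inez-Ruiz, I. \emph{Selections and weak orderability}. Fund. Math. 203 (2009), 1--20.

\bib{Mi}{} \end{thebibliography}
\end{document}
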